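\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\Hs}{H_{\mathrm{sym}}}

\title{Testing with Limited Memory and Many Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A machine with $S$ states watches an endless stream of independent samples and must say whether they come from a given distribution. In 1970, Hellman and Cover found the smallest possible error probability when there is a single alternative to this distribution. In most testing problems there are many alternatives, and for this case the rate at which the error can fall with $S$ has remained unknown.

We determine this rate for every finite alphabet and every compact set of full-support alternatives. The optimal error is $e^{-(C/2+o(1))S}$, where $C$ is the value of an explicit zero-sum game. For finitely many alternatives we find the optimal error up to a constant factor. The machines resemble the hedged, scoring-rule-based votes of Chierichetti and Kleinberg. The matching lower bound orders the states of an arbitrary machine by means of a log-optimal portfolio. As consequences, we obtain the error exponent of uniformity testing in closed form. We also find the exponent for identifying one of three arbitrary full-support distributions to within a factor of $1.08$, and exactly when two of them are mirror images with respect to the third.
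\end{abstract}

\section{Introduction}

\paragraph{Inference with Finite Memory.}
An observer who can store everything she sees will eventually tell any two distributions apart. An observer with a fixed amount of memory will not: however long she watches, her error probability stays above a floor set by the size of her memory. The study of this floor began with Hellman and Cover \cite{HC}, and it has recently become active again; see the survey \cite{survey}.

Hellman and Cover settled the case in which exactly two distributions are possible. But someone who checks a die for fairness, or a model against data, seldom knows in advance how it will fail. She has one hypothesis and many alternatives to it, and the same memory has to serve against all of them.

\paragraph{A Basic Model of Finite-Memory Testing.}
We use the model of \cite{HC,survey}. Symbols from a finite alphabet $\X$ are drawn independently from an unknown distribution $p$. A \emph{machine} has finitely many states, a start state, and a stochastic matrix $T_x$ for each symbol $x$. On reading $x$ in state $s$, it moves to state $t$ with probability $T_x(s,t)$. We write $\pi_p$ for the long-run average distribution of its state. Only memory is charged for, and the time needed to approach $\pi_p$ is unrestricted.

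We are given a \emph{null} distribution $q$ and a set $\A$ of \emph{alternatives}. Each state is labeled ``null'' or ``alternative.'' If $D$ is the set of states labeled ``null,'' the two error probabilities are
\[
\alpha=1-\pi_q(D),\qquad \beta=\sup_{p\in\A}\pi_p(D).
\]
Let $P^*(S)$ be the infimum of $\max(\alpha,\beta)$ over machines with at most $S$ states. The \emph{error exponent} is the limit of $S^{-1}\ln(1/P^*(S))$. For a single alternative $p$, the theorem of Hellman and Cover says that
\[
P^*(S)=\frac1{1+e^{(S-1)d(p,q)/2}},\qquad\text{where}\quad
d(p,q)=\ln\frac{\max_x p(x)/q(x)}{\min_x p(x)/q(x)} .
\]

\paragraph{What Does It Cost Not to Know the Alternative?}
When samples are the scarce resource, a finite set of alternatives has the same error exponent as its hardest member, because one sample can be compared with all of them. States cannot be reused so freely. With $M$ alternatives, the hardest member limits the exponent from above, testing the members one after another limits it from below, and these limits can differ by a factor of $M$. To our knowledge the exponent has not been determined for general alternatives, even when $M=2$. The question is how far one state can serve against several alternatives at once.

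\paragraph{Optimal Finite-Memory Tests: Main Results.}
Our main result answers this question exactly. A \emph{coin} is a function $a:\X\to(0,1]$. It is tossed by reading one symbol $x$ and declaring heads with probability $a(x)$, so under $p$ it shows heads with probability $a(p)=\sum_xp(x)a(x)$. The \emph{gain} of a pair of coins at $p$ is
\[
\gamma_{a,b}(p)=\ln\frac{a(p)}{b(p)}-\ln\frac{a(q)}{b(q)} .
\]
Writing $z^+=\max(z,0)$, we define
\begin{equation}\label{eq:C}
C=C(q,\A)=\sup_{\mu}\ \inf_{p\in\A}\ \mathop{\mathbb E}_{(a,b)\sim\mu}\big[\gamma_{a,b}(p)^+\big],
\end{equation}
where $\mu$ ranges over finitely supported distributions on pairs of coins. For a single alternative, $C=d(p,q)$.

We show that if $\A$ is compact and all the distributions have full support, then the error exponent exists and equals $C/2$ (Theorem~\ref{thm:main}). More precisely, every machine with $S$ states satisfies
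\[
(1-\alpha)(1-\beta)\le e^{CS}\alpha\beta,
\]
and $\alpha\beta\le e^{-CS+o(S)}$ can be achieved for any prescribed bound on $\alpha$. When $\A$ is finite, $P^*(S)=\Theta(e^{-CS/2})$, with constants depending on the instance.

A small example explains the positive part in (\ref{eq:C}). Suppose the null is a fair bit and the alternatives are bits of bias $(1\pm\eps)/2$. One state can multiply the odds of ``alternative'' by $e^{d}$, where $d=\ln\frac{1+\eps}{1-\eps}$, under one of the two alternatives. It then divides the odds by the same amount under the other. If we point half of the states each way, their effects cancel. But suppose the machine may also skip either half, with a small probability chosen in advance. Then the half that points the wrong way costs only a constant factor, while the other half still contributes $e^{dS/2}$. This gives $C=d/2$.

For testing uniformity on $n$ symbols against total variation distance $\eps$, we solve the game in closed form (Theorem~\ref{thm:unif}). The exponent tends to $\frac12\ln\frac1{1-\eps}$ as $n$ grows.

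We also consider the classical problem of \emph{identifying} one of $M>2$ distributions, which we do not solve completely. We determine its exponent within a factor of $M/2$ in general. For $M=3$ we determine it within a factor of $1.08$, and exactly when some permutation of the alphabet exchanges two of the distributions and fixes the third.

\paragraph{Optimal Finite-Memory Tests: Main Techniques.}
The construction can be viewed through an idea of Chierichetti and Kleinberg \cite{CK}, who study voters that each see one sample and must elect the correct option by plurality. Their voters hedge. Each casts a random vote, sometimes against her own signal, in such a way that the expected tallies form a proper scoring rule. They also find that a piecewise linear rule fitted to the instance is polynomially better than any fixed smooth rule. In this view, the states of a machine play the role of the voters. Their one-sample votes are multiplied rather than added, and the scoring rule appears in the logarithm of the resulting odds.

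A scoring rule also drives the lower bound. Hellman and Cover sort the states by likelihood ratio, and use conservation of flow to show that consecutive ratios are close. With many alternatives each state has a vector of ratios, and there is nothing obvious to sort by. We give each \emph{set} of states a value: the best logarithmic score among all mixtures of the vectors it can emit. This is the growth rate of a log-optimal portfolio \cite{Kelly}. The standard optimality condition for such portfolios \cite{BC} places these mixtures in a halfspace, and conservation of flow then supplies a further state that raises the value by at most $C$.

\paragraph{Further Related Work.}
Early work on more than two simple hypotheses includes Yakowitz \cite{Yak} and Shubert \cite{Shu}. Chandrasekaran and Lakshmanan \cite{CL} gave machines for three Bernoulli hypotheses that are within one bit of the optimal memory, and they also studied composite hypotheses about a Bernoulli source \cite{LC}. Berg, Ordentlich and Shayevitz \cite{BOS} bound the number of states needed to test uniformity with constant error probability, up to a polynomial gap. Our result on uniformity concerns the regime of vanishing error instead. Managoli and Prabhakaran \cite{MP} recently found the exact exponent when an adversary may choose a new distribution from the hypothesis set for every sample. Such an adversary can mix alternatives, so in the two-sided example above it can imitate the null perfectly. In our setting the distribution is fixed, and $\A$ may surround $q$.

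\section{An Upper Bound for Many Alternatives}\label{sec:upper}

The basic component of our machines is a \emph{trial}, a procedure that reads symbols for a while and then succeeds or fails. It is specified by pairs of coins $(a_1,b_1),\dots,(a_k,b_k)$ and positive integers $L_1,\dots,L_k$. We write $\gamma_g$ for $\gamma_{a_g,b_g}$. Scaling $a_g$ does not change $\gamma_g$, so we may assume that $a_g\le b_g$ pointwise.

\begin{enumerate}
\item \emph{Lane} $g$ is a row of $L_g$ states. On reading $x$ in one of them, the machine advances with probability $a_g(x)$, fails with probability $b_g(x)-a_g(x)$, and otherwise stays where it is. Each state is passed with probability $a_g(p)/b_g(p)$, so the whole lane is crossed with probability
\[
c_g(p)=\big(a_g(p)/b_g(p)\big)^{L_g}=c_g(q)\,e^{L_g\gamma_g(p)} .
\]
\item The trial goes through \emph{stages} $1,\dots,k$. On arriving at stage $g$, it enters lane $g$ with probability $1/2$, skips to the next stage with probability $c_g(q)/2$, and otherwise fails. We call the skip a \emph{hedge}. Crossing lane $g$ also leads to the next stage.
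\item The trial succeeds if it gets past stage $k$.
\end{enumerate}

The choices in step 2 read no symbols and are made as part of the preceding transition, so the trial occupies only $\sum_gL_g$ states. Under every $p$, its expected duration is at most $\tau=\sum_gL_g/\min_xb_g(x)$. Its success probability is $W(p)=\prod_g\frac12(c_g(q)+c_g(p))$, and therefore
\begin{equation}\label{eq:W}
\frac{W(p)}{W(q)}=\prod_{g=1}^k\frac{1+e^{L_g\gamma_g(p)}}2\ \ge\ 2^{-k}\exp\Big(\sum_{g=1}^kL_g\,\gamma_g(p)^+\Big).
\end{equation}

Two more states turn a trial into a test. The following theorem needs no assumption on $\A$.

\begin{theorem}\label{thm:upper}
Suppose $\mu$ is supported on $k$ pairs of coins and $\mathbb E_\mu[\gamma_{a,b}(p)^+]\ge c\ge0$ for all $p\in\A$. For every $S\ge k+3$ and $\alpha_0\in(0,1)$, there is a machine with at most $S$ states such that
\[
\alpha\le\alpha_0\qquad\text{and}\qquad\beta\le 2^{k+1}e^{-c(S-k-2)}/\alpha_0 .
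\]
In particular, $P^*(S)\le2^{(k+1)/2}e^{-c(S-k-2)/2}$.
\end{theorem}

\begin{proof}
Use the trial in which a pair of probability $\mu_g$ has length $L_g=\lceil\mu_g(S-k-2)\rceil$. It has at most $S-2$ states, and by (\ref{eq:W}) it satisfies $W(p)/W(q)\ge2^{-k}e^{c(S-k-2)}$ on $\A$.

Add two states $h_0$ and $h_1$, and start at $h_0$. Label $h_1$ ``alternative'' and every other state ``null.'' At each step in $h_0$, the machine launches the trial with probability $\zeta=\min(\alpha_0,1/\tau)$ and otherwise stays. Failure leads to $h_0$ and success leads to $h_1$. At each step in $h_1$, it returns to $h_0$ with probability $\zeta W(q)/\alpha_0\le1$.

Consider the period from one visit to $h_0$ until the next. The expected time spent in states labeled ``null'' is between $1$ and $1+\zeta\tau\le2$. The expected time spent in $h_1$ is $\alpha_0W(p)/W(q)$. Long-run frequencies are proportional to these expectations. Hence $\alpha\le\alpha_0$, and the error under $p\in\A$ is at most $2W(q)/(\alpha_0W(p))$. The last claim follows by making the two bounds equal; it is trivial if their common value is at least $1$.
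\end{proof}

\section{A Connection to Proper Scoring Rules}\label{sec:scoring}

In the elections of \cite{CK}, the expected tally of each option is an affine function of the true distribution. These functions are tangent to a convex function, which is to say that they form a proper scoring rule \cite{GR}. The correct option leads because its tangent lies above the others.

A trial has the same structure on a logarithmic scale. Expanding the product in (\ref{eq:W}) gives
\[
\frac{W(p)}{W(q)}=2^{-k}\sum_{J\subseteq\{1,\dots,k\}}\exp\Big(\sum_{g\in J}L_g\gamma_g(p)\Big).
\]
The options are now the sets $J$ of lanes that a successful trial may use. The logarithm of the tally of $J$ is linear in the vector of gains, and the upper envelope of these linear functions is the convex function $\sum_gL_g\gamma_g^+$. The option with the largest tally consists of the lanes that point toward $p$, and it accounts for at least a $2^{-k}$ fraction of all successes. The machine benefits from this option without ever storing which one it is.

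A smooth scoring rule gives a simpler machine. Remove the hedges, so that every lane must be crossed. Then $\ln(W(p)/W(q))=\sum_gL_g\gamma_g(p)$. Use one lane for each symbol $x$, with length proportional to $q(x)$, with $a$ constant, and with $b$ close to the indicator of $x$. The gain per state is then close to $\sum_xq(x)\ln\frac{q(x)}{p(x)}$. This is the regret of the logarithmic scoring rule, and it is positive for every $p\ne q$. However, it is only quadratic in the distance from $p$ to $q$. As with the smooth rules in \cite[Section 3]{CK}, this loss cannot be repaired by choosing a different rule.

\begin{proposition}
Let $q\pm\Delta$ be distributions with $|\Delta(x)|\le\eps q(x)$ for all $x$, where $\eps<1$. Every trial with $S$ states and no hedges has $W(p)/W(q)\le(1-\eps^2)^{-S/2}$ for at least one $p\in\{q+\Delta,q-\Delta\}$.
\end{proposition}

\begin{proof}
For any pair of coins, the numbers $y=a(\Delta)/a(q)$ and $z=b(\Delta)/b(q)$ lie in $[-\eps,\eps]$. Hence
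\[
\gamma_{a,b}(q+\Delta)+\gamma_{a,b}(q-\Delta)=\ln\frac{1-y^2}{1-z^2}\le\ln\frac1{1-\eps^2}.
\]
Sum this over the $S$ states.
\end{proof}

In the example from the introduction, the hedges therefore raise the gain per state from $O(\eps^2)$ to at least $\eps$.

\section{A Tight Lower Bound for Many Alternatives}\label{sec:lower}

We now show that no machine, however its states are connected, improves on the exponent of Section~\ref{sec:upper}. We first prove a lemma that orders the states of a machine, and then derive the lower bound from it.

Fix full-support distributions $p_0=q,p_1,\dots,p_M$ and weights $\lambda_1,\dots,\lambda_M\ge0$. For a positive vector $z\in\mathbb R^M$, let $\Phi(z)=\sum_i\lambda_i\ln z_i$. Also let
\[
N(\lambda)=\sup_{a,b}\ \sum_{i=1}^M\lambda_i\,\gamma_{a,b}(p_i)^+ .
\]
Call a machine \emph{irreducible} if its chain is irreducible under a full-support distribution; it does not matter which one. For such a machine, write $\pi_i$ for $\pi_{p_i}$. For a nonempty set $D$ of states, define
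\[
r(D)=\big(\pi_i(D)/\pi_0(D)\big)_{i=1}^M ,
\]
and write $r(s)$ for $r(\{s\})$. Note that $r(D)$ is a convex combination of the vectors $r(s)$ with $s\in D$.

\begin{lemma}\label{lem:order}
Let $D$ be a nonempty set of states of an irreducible machine. The states of the machine can be ordered as $s_1,\dots,s_S$, with $s_1\in D$, so that for every $t$ and every $z$ in the convex hull of $r(s_1),\dots,r(s_t)$,
\[
\Phi(z)\le\Phi(r(D))+t\,N(\lambda).
\]
\end{lemma}

The lemma says that evidence against the null can be built up by at most $N(\lambda)$ per state. A machine might try to do better by sending different alternatives along different routes, or by letting many states feed one another. Taking convex hulls deals with the first possibility. For the second, we choose the next state by looking at the flow that \emph{enters} the states chosen so far.

\begin{proof}
Products of vectors are taken coordinatewise. Let $\rho(x)=(p_i(x)/q(x))_{i=1}^M$, and let $Q$ be the convex hull of the vectors $\rho(x)$. It contains the all-ones vector $\sum_xq(x)\rho(x)$. For a coin $a$, the vector $(a(p_i)/a(q))_i$ is the combination of the $\rho(x)$ with coefficients $q(x)a(x)/a(q)$, and vectors of this form are dense in $Q$. Hence
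\begin{equation}\label{eq:Q}
\sum_i\lambda_i\Big(\ln\frac{u_i}{v_i}\Big)^+\le N(\lambda)\qquad\text{for all }u,v\in Q.
\end{equation}
For a nonempty set $A$ of states, let
\[
K(A)=\operatorname{conv}\{r(s)\rho(x):s\in A,\ x\in\X\},\qquad V(A)=\max_{z\in K(A)}\Phi(z).
\]
The set $K(A)$ contains $r(s)$ for each $s\in A$. So it is enough to find an ordering for which $V(\{s_1,\dots,s_t\})\le\Phi(r(D))+tN(\lambda)$ for all $t$.

Since $\Phi$ is concave, some $s_1\in D$ has $\Phi(r(s_1))\le\Phi(r(D))$. By (\ref{eq:Q}) with $v$ equal to the all-ones vector, $V(\{s_1\})\le\Phi(r(D))+N(\lambda)$.

It remains to show that for every nonempty proper subset $A$, some $s'\notin A$ has $V(A\cup\{s'\})\le V(A)+N(\lambda)$. Let $z^*$ maximize $\Phi$ on $K(A)$, and consider the convex set
\[
F=\Big\{z>0:\ \sum_i\lambda_i\frac{z_i}{z_i^*}\le\sum_i\lambda_i\Big\}.
\]
The derivative of $\Phi$ at $z^*$ toward any point of $K(A)$ is nonpositive, so $K(A)\subseteq F$. The inequality $\ln y\le y-1$ shows that $\Phi\le V(A)$ throughout $F$.

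Under each $p_i$, the stationary flow out of $A$ equals the stationary flow into $A$:
\[
f_i=\sum_{s\in A}\sum_x\pi_i(s)p_i(x)T_x(s,A^c)=\sum_{s\notin A}\sum_x\pi_i(s)p_i(x)T_x(s,A).
\]
By irreducibility, $f_0>0$. The first expression shows that the vector $(f_i/f_0)_{i=1}^M$ lies in $K(A)$, and hence in $F$. The second shows that the same vector is a convex combination of vectors $r(s)\rho(x)$ with $s\notin A$. Since $F$ is defined by a single linear inequality, one of these vectors lies in $F$. Call it $r(s')\rho(x')$.

Every point of $K(A\cup\{s'\})$ has the form $z=(1-\theta)y+\theta\,r(s')u$, with $y\in K(A)$, $u\in Q$ and $\theta\in[0,1]$. Compare it with the point
\[
\tilde z=(1-\theta)y+\theta\,r(s')\rho(x'),
\]
which lies in $F$. In each coordinate, $z_i/\tilde z_i\le\max(1,u_i/\rho_i(x'))$. By (\ref{eq:Q}),
\[
\Phi(z)\le\Phi(\tilde z)+N(\lambda)\le V(A)+N(\lambda).\qedhere
\]
\end{proof}

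Irreducibility costs nothing. Given any machine, delete the states that cannot be reached from the start state, and make it return to the start state with probability $\xi>0$ at every step. The new machine is irreducible. Under a full-support $p$, its stationary distribution is the average of the old machine's state distributions at times $t=0,1,\dots$ with weights $\xi(1-\xi)^t$. This average tends to $\pi_p$ as $\xi\to0$. Any non-strict inequality between continuous functions of the errors under finitely many distributions therefore carries over from irreducible machines to all machines.

\begin{theorem}\label{thm:lower}
Let $q$ and $p_1,\dots,p_M\in\A$ have full support, and let $\sum_i\lambda_i=1$. Every machine with at most $S$ states satisfies $(1-\alpha)(1-\beta)\le e^{SN(\lambda)}\alpha\beta$.
\end{theorem}

\begin{proof}
The inequality only becomes weaker as $\beta$ increases, so we may take $\A=\{p_1,\dots,p_M\}$ and assume that the machine is irreducible. Let $D$ be the set of states labeled ``null.'' If $D$ or $D^c$ is empty, the left side is zero. Otherwise
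\[
\Phi(r(D))\le\ln\frac{\beta}{1-\alpha}\qquad\text{and}\qquad\Phi(r(D^c))\ge\ln\frac{1-\beta}{\alpha}.
\]
Apply Lemma~\ref{lem:order} to the set of all states, with $z=r(D^c)$.
\end{proof}

The two bounds meet by duality.

\begin{theorem}\label{thm:main}
Let $q$ have full support, let $\A$ be a nonempty compact set of full-support distributions, and let $C=C(q,\A)$. Every machine with at most $S$ states satisfies $(1-\alpha)(1-\beta)\le e^{CS}\alpha\beta$, and
\[
\lim_{S\to\infty}\frac1S\ln\frac1{P^*(S)}=\frac C2 .
\]
If $|\A|=M$ is finite and $S\ge M+3$, then
\[
\frac1{1+e^{CS/2}}\ \le\ P^*(S)\ \le\ 2^{(M+1)/2}\,e^{-C(S-M-2)/2}.
\]
\end{theorem}

\begin{proof}
Suppose first that $\A=\{p_1,\dots,p_M\}$. By (\ref{eq:C}), the convex hull of the vectors $(\gamma_{a,b}(p_i)^+)_{i=1}^M$ is disjoint from the open convex set $\{z:z_i>C\text{ for all }i\}$. A separating hyperplane gives a probability vector $\lambda$ with $N(\lambda)\le C$. Theorem~\ref{thm:lower} now gives the first inequality.

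For compact $\A$, observe that $|\gamma_{a,b}(p)-\gamma_{a,b}(p')|\le d(p,p')$ for all coins $a,b$. Given $\delta>0$, compactness provides a finite $\A'\subseteq\A$ such that every $p\in\A$ has $d(p,p')\le\delta$ for some $p'\in\A'$. Then $C(q,\A')\le C+\delta$. Apply the finite case to $\A'$ and let $\delta\to0$.

The inequality just proved gives $P^*(S)\ge1/(1+e^{CS/2})$. Theorem~\ref{thm:upper}, applied with $c$ approaching $C$, gives the matching limit. Finally, suppose $|\A|=M$. In a finite zero-sum game in which one player has $M$ pure strategies, the other has an optimal strategy supported on at most $M$ pure strategies. So we may always take $k\le M$ in Theorem~\ref{thm:upper}, and letting $c\to C$ gives the last bound.
\end{proof}

\section{The Exponent of Uniformity Testing}

In this section $q$ is uniform on $n\ge2$ symbols, and $\A$ consists of all distributions at total variation distance at least $\eps$ from $q$. Some of these lack full support, so we apply Theorems~\ref{thm:upper} and~\ref{thm:lower} directly. The best pairs of coins watch for one symbol being too rare. The hardest prior consists of alternatives in which one symbol is too common.

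\begin{theorem}\label{thm:unif}
Let $0<\eps<1-1/n$ and $\eta=n\eps/(n-1)$. The error exponent of uniformity testing is $C_0/2$, where
\[
C_0=\frac{n-1}n\,\ln\frac{n-1+\eta}{(n-1)(1-\eta)} .
\]
\end{theorem}

\begin{proof}
We begin with the machine. For $t\in(0,1)$, let $a_j$ equal $t$ on symbol $j$ and $1$ elsewhere, and let $b_j$ equal $1$ on $j$ and $t$ elsewhere. Let $\mu$ be uniform on these $n$ pairs. As $t\to0$, the quantity $\gamma_{a_j,b_j}(p)^+$ tends to $g(p(j))$, where
\[
g(y)=\Big(\ln\frac{1-y}{(n-1)y}\Big)^+,\qquad g(0)=\infty .
\]
The function $g$ is convex and nonincreasing, and it vanishes on $[1/n,1]$.

Let $p\in\A$. Discard one index $j$ with $p(j)\ge1/n$. Over the remaining $n-1$ indices, the numbers $\min(p(j),1/n)$ have average at most $\frac1n-\frac\eps{n-1}=\frac{1-\eta}n$. By Jensen's inequality,
\[
\frac1n\sum_jg(p(j))\ge\frac{n-1}n\,g\Big(\frac{1-\eta}n\Big)=C_0 .
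\]
The convergence to $g(p(j))$ also holds along any sequence of distributions tending to $p$ as $t\to0$. Since $\A$ is compact, it follows that for each $c<C_0$ some $t$ gives $\mathbb E_\mu[\gamma_{a,b}(p)^+]\ge c$ on all of $\A$. Theorem~\ref{thm:upper} then gives exponent at least $c/2$.

For the lower bound on the error, let $p_i$ be $(1-\eta)q$ plus a mass of $\eta$ on symbol $i$, and let $\lambda_i=1/n$. Each $p_i$ has full support and is at distance exactly $\eps$ from $q$. Given coins $a$ and $b$, let $\hat a$ and $\hat b$ be their rescalings with sum $1$. Then
\[
\gamma_{a,b}(p_i)=\ln\frac{1-\eta+\eta n\hat a(i)}{1-\eta+\eta n\hat b(i)} .
\]
Some index has $\hat a(i)\le\hat b(i)$, and its gain has positive part zero. For each of the other $n-1$ indices, the positive part is at most $\ln\big(1+\eta n\hat a(i)/(1-\eta)\big)$. By concavity,
\[
N(\lambda)\le\frac{n-1}n\ln\Big(1+\frac{\eta n}{(n-1)(1-\eta)}\Big)=C_0,
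\]
and Theorem~\ref{thm:lower} completes the proof.
\end{proof}

\section{Other Testing Problems}

We turn to identification. There are $M$ distinct full-support distributions $p_1,\dots,p_M$, and each state is labeled with one of them. Let $P_{\mathrm{id}}^*(S)$ be the infimum, over machines with at most $S$ states, of the largest of the $M$ error probabilities. Let $\underline E$ and $\overline E$ be the lower and upper limits of $S^{-1}\ln(1/P_{\mathrm{id}}^*(S))$.

\subsection{Any Number of Hypotheses}

Write $\gamma^j_{a,b}$ for the gain when $p_j$ is the null, and let $C_j=C(p_j,\{p_i:i\ne j\})>0$. For nonnegative weights $\lambda=(\lambda_{ij})_{i\ne j}$, let
\[
|\lambda|=\sum_{i\ne j}\lambda_{ij},\qquad N_j(\lambda)=\sup_{a,b}\sum_{i\ne j}\lambda_{ij}\,\gamma^j_{a,b}(p_i)^+ .
\]
Call $\lambda$ a \emph{circulation} if $\sum_i\lambda_{ij}=\sum_i\lambda_{ji}$ for every $j$, and \emph{feasible} if $N_j(\lambda)\le1$ for every $j$. Let $H$ be the largest value of $|\lambda|$ over feasible circulations. Since $N_j(\lambda)\ge C_j\sum_i\lambda_{ij}$, we have $H\le\sum_j1/C_j$.

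\begin{theorem}\label{thm:id}
We have $1/H\le\underline E\le\overline E\le\frac12\min_jC_j$. The two ends differ by a factor of at most $M/2$.
\end{theorem}

\begin{proof}
A machine for identification also tests $p_j$ against the other distributions, so the last inequality follows from Theorem~\ref{thm:main}. The factor $M/2$ follows from $H\le M/\min_jC_j$.

For the first inequality, fix $H'>H$. Consider finitely supported nonnegative measures $m_1,\dots,m_M$ on pairs of coins, of total mass at most $H'$, together with real numbers $\phi_1,\dots,\phi_M$. Put
\[
z_{ij}=\int\gamma^j_{a,b}(p_i)^+\,dm_j+\phi_i-\phi_j\qquad(i\ne j).
\]
The vectors $z$ obtained in this way form a convex set, and we claim that one of them has all coordinates above $1$. If not, separation gives a nonzero $\lambda\ge0$ with $\sum\lambda_{ij}z_{ij}\le|\lambda|$ on this set. Since the $\phi_j$ are unconstrained, $\lambda$ is a circulation. Optimizing over the measures gives $H'\max_jN_j(\lambda)\le|\lambda|$, which contradicts the definition of $H$.

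Fix such measures and numbers, and let $k$ be the total size of the supports. Let $E$ be large. For each $j$, build a trial with null $p_j$ in which a pair of mass $m$ has length $\lceil Em\rceil$. Let $W_j$ be its success probability. Add a home state $h_j$, and give the label $j$ to the \emph{block} formed by $h_j$ and this trial. The machine has at most $EH'+k+M$ states.

At $h_j$, the trial is launched with probability $\zeta_j=\zeta e^{-E\phi_j}/W_j(p_j)$. Failure leads back to $h_j$, and success leads to a uniformly random home state. If $\zeta$ is small enough, the expected time from arriving at $h_j$ until the next success is between $1/(\zeta_jW_j(p))$ and $2/(\zeta_jW_j(p))$. The long-run frequencies of the blocks are proportional to these times. By (\ref{eq:W}), under $p_i$ the frequency of block $j$ divided by that of block $i$ is at most
\[
2e^{E(\phi_j-\phi_i)}\frac{W_j(p_j)}{W_j(p_i)}\le2^{k+1}e^{-Ez_{ij}}\le2^{k+1}e^{-E}.
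\]
Hence $\underline E\ge1/H'$.
\end{proof}

\subsection{Three Hypotheses}

For $M=3$ we can say much more, by applying Lemma~\ref{lem:order} once for each hypothesis. Let $\Hs$ be the largest value of $|\lambda|$ over feasible weights that are \emph{symmetric}, meaning that $\lambda_{ij}=\lambda_{ji}$. We need two lemmas. The first lets us use three orderings while counting almost every state only once.

\begin{lemma}\label{lem:prefix}
Given three orderings of $S$ states with distinct first elements, there are prefixes $A_1,A_2,A_3$, one of each ordering, that intersect pairwise and satisfy $|A_1|+|A_2|+|A_3|\le S+5$.
\end{lemma}

\begin{proof}
Let $U_t$ be the prefix of length $t$ of the first ordering. For $j=2,3$, let $A_j^t$ be the shortest prefix of ordering $j$ that meets $U_t$, so that $A_j^{t+1}\subseteq A_j^t$. The sets $A_2^t$ and $A_3^t$ intersect when $t=1$, and they are disjoint when $t=S$. Choose $t$ so that they intersect at $t$ but not at $t+1$.

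Extend the prefixes $A_2^{t+1}$ and $A_3^{t+1}$ one state at a time, staying within $A_2^t$ and $A_3^t$, until they first share a state. Call the results $A_2$ and $A_3$, and let $A_1=U_{t+1}$. The three sets intersect pairwise, and $|A_2\cap A_3|=1$. Each $A_j^t$ contains exactly one element of $U_t$, so $|A_1\cap A_j|\le2$ for $j=2,3$. Inclusion--exclusion gives the bound.
\end{proof}

The second lemma shows that little is lost by restricting to symmetric weights.

\begin{lemma}\label{lem:sym}
For $M=3$, we have $H\le(\frac12+\frac1{\sqrt3})\Hs$.
\end{lemma}

\begin{proof}
For $y\in\mathbb R^3$ with coordinates summing to zero, let
\[
\|y\|=\sup_{a,b}\sum_iy(i)\ln\frac{a(p_i)}{b(p_i)} .
\]
Exchanging $a$ and $b$ shows that this is a seminorm. Let $e_{ij}$ be the $i$th unit vector minus the $j$th, and associate with $\lambda$ the vectors $y_j=\sum_{i\ne j}\lambda_{ij}e_{ji}$. A sum of positive parts is the largest sum over a subset of the terms. So $N_j(\lambda)$ is the maximum of $\|y_j\|$ and the two numbers $\lambda_{ij}\|e_{ji}\|$.

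We first check that a symmetric $\lambda$ is feasible as soon as $\|y_j\|\le1$ for all $j$. If $\lambda_{13}+\lambda_{23}>0$, the identity
\[
\lambda_{23}y_1-\lambda_{13}y_2=\big(\lambda_{12}(\lambda_{13}+\lambda_{23})+\lambda_{13}\lambda_{23}\big)e_{12}
\]
gives $\lambda_{12}\|e_{12}\|\le1$. Otherwise $\lambda_{12}e_{12}=y_1$, and the same bound holds. The other pairs are handled in the same way.

Now let $\lambda$ be a feasible circulation with $|\lambda|=H$, and read indices modulo $3$. After relabeling the hypotheses if necessary, $\lambda_{j,j+1}=w_j$ and $\lambda_{j+1,j}=w_j+\kappa$ for some $w_1,w_2,w_3,\kappa\ge0$. Let $w=w_1+w_2+w_3$ and $\theta=\kappa/(w+2\kappa)$. The vectors
\[
y_j'=(1-\theta)y_j-\theta y_{j-1}
\]
have seminorm at most $1$. Direct substitution shows that they are the vectors associated with the symmetric weights $\lambda'_{j,j+1}=w_j+\theta(\kappa+w_{j-1})$. So $\lambda'$ is feasible. We have $|\lambda|=2w+3\kappa$ and $|\lambda'|=|\lambda|-\theta w$, and therefore
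\[
\frac{|\lambda'|}{|\lambda|}=1-\frac{\kappa w}{2w^2+7\kappa w+6\kappa^2}\ge1-\frac1{7+4\sqrt3}=\Big(\frac12+\frac1{\sqrt3}\Big)^{-1}.\qedhere
\]
\end{proof}

\begin{theorem}
For any three distinct full-support distributions,
\[
\frac1H\le\underline E\le\overline E\le\frac1{\Hs}<\frac{1.08}H .
\]
If some permutation of $\X$ exchanges $p_1$ and $p_2$ and fixes $p_3$, then $\underline E=\overline E=1/H$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:id} and Lemma~\ref{lem:sym}, only $\overline E\le1/\Hs$ is needed for the first claim. Let $\lambda$ be symmetric and feasible, with $|\lambda|=\Hs$. Consider a machine with $S$ states and error $\delta<1/2$. As in Section~\ref{sec:lower}, we may assume that it is irreducible. Write $\pi_i$ for $\pi_{p_i}$.

For each $j$, apply Lemma~\ref{lem:order} with null $p_j$, weights $(\lambda_{ij})_{i\ne j}$, and $D$ the set of states labeled $j$. The three resulting orderings have distinct first elements. Take the prefixes $A_1,A_2,A_3$ from Lemma~\ref{lem:prefix}, and choose states $x_{ij}=x_{ji}\in A_i\cap A_j$.

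For hypothesis $j$, let $z$ be the average of the ratio vectors of the two states $x_{ij}$ with $i\ne j$. Then $z_i\ge\pi_i(x_{ij})/(2\pi_j(x_{ij}))$, while each coordinate of $r(D)$ is at most $\delta/(1-\delta)$. Lemma~\ref{lem:order} gives
\[
\sum_{i\ne j}\lambda_{ij}\ln\frac{\pi_i(x_{ij})}{2\pi_j(x_{ij})}\le\sum_{i\ne j}\lambda_{ij}\ln\frac\delta{1-\delta}+|A_j| .
\]
Sum over $j$. By symmetry the likelihood ratios cancel in pairs, which leaves
\[
\Hs\ln\frac{1-\delta}{2\delta}\le S+5 .
\]
Hence $\overline E\le1/\Hs$.

Under the assumption of the second claim, exchanging the indices $1$ and $2$ preserves feasibility. For a circulation on three points, it also negates $\lambda_{ij}-\lambda_{ji}$. Each $N_j$ is convex, so the average of an optimal circulation and its image is feasible and symmetric. Hence $\Hs=H$.
\end{proof}

We do not know whether $1/H$ is the exponent for every triple. The exact exponent of identification for larger $M$ also remains open, as does the exponent of testing when the null hypothesis is itself a set of distributions.

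\end{document}
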